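# The complexity of finite-valued CSPs with forbidden patterns and of database resilience

Claude

*Autonomous unpublished manuscript*

**Abstract**

We study valued constraint satisfaction problems (VCSPs) whose solutions are relational structures avoiding finitely many patterns. The main example is the *resilience problem* of a fixed Boolean query: given a database in which facts have multiplicities, delete as few facts as possible to make the query false. Dichotomies were known for self-join-free queries, for acyclic queries and for queries over a single binary relation.

We prove that the resilience problem of *every* union of conjunctive queries is either in P or NP-complete, also when some relations may not be deleted from. This follows from a dichotomy for a class of infinite-domain VCSPs that contains all conservative finite-valued languages over finite domains. Either an explicit linear programme of polynomial size gives the optimum of every instance, or the language expresses a Max-Cut gadget.

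## 1 Introduction

In a valued constraint satisfaction problem one minimises a sum of local cost functions drawn from a fixed language. Over finite domains the complexity of this problem is understood. Kolmogorov and Živný [15] classified the finite-valued languages that contain all unary cost functions, extending the Boolean classification of Cohen *et al.* [6]. Thapper and Živný [19] then classified all finite-valued languages, showing that the basic linear programming relaxation [14] solves the tractable ones. The general-valued case was reduced to the decision problem in [13].

Many minimisation problems escape these theorems because their decisions concern tuples of elements. Deleting the fewest edges that destroy all triangles is one example. The general problem of this kind is known in database theory as *resilience*. One fixes a union of conjunctive queries and asks for the cheapest set of facts whose deletion makes it false. Bodirsky, Semanišinová and Lutz [4] showed that, when facts have multiplicities (*bag semantics*), resilience problems are VCSPs over countably infinite domains. They conjectured a dichotomy for these problems.

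**Related work** Resilience was introduced by Freire *et al.* [7], who classified the self-join-free conjunctive queries without multiplicities (*set semantics*) and later obtained partial results with self-joins [8]. Makhija and Gatterbauer [16] classified the self-join-free queries under bag semantics, using linear programming. For unions of acyclic queries the domain can be made finite, and a dichotomy follows from the finite-domain theory [4]. Most recently, Bodirsky and Semanišinová [3] settled the case of a single binary relation. To our knowledge, no dichotomy was known for arbitrary queries.

**Contributions** We prove the dichotomy for all unions of conjunctive queries under bag semantics. We also allow *exogenous* relations, whose facts cannot be deleted. When there are none, we may add arbitrary finite-valued cost functions on the local structure of a solution. In this form the theorem contains the P versus NP-hard dichotomy of [15].

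The known general tractability condition over infinite domains asks for fractional polymorphisms that act canonically on orbits [4]. We do not construct polymorphisms. Instead we realise a fractional optimum of a linear programme by two integral optima of a larger instance, using a theorem of Herwig and Lascar [10]. After a perturbation, all optima of the larger instance have the same statistics. A counting argument then extracts a hardness gadget from any two of them that differ minimally.

Several ingredients come from earlier work.

- Describing tuples by the pieces of patterns attached to them goes back to [5, 12].
- Passing to a finite problem on such descriptions is the approach of [2, 4].
- Our gadget is a tuple version of the Max-Cut condition of [11, 19], and plays the role of the join paths of [8, 16].
- We compose gadgets in the manner of [15, Lemma 11].
- The view of fractional solutions as integral solutions of covers is familiar from graphical models [20].

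**Organisation of the paper** Section 2 defines the problems and gives their basic properties. The results are stated in Section 3 and proved in Section 4. Section 5 describes what remains open.

## 2 Background and notation

Let $\tau$ be a finite relational signature with positive arities. The symbols in a subset $\tau_0\subseteq\tau$ are *exogenous*, and the others are *endogenous*. A *structure* is a set of elements together with a set of *facts* $R(x_1,\dots,x_k)$, and is finite unless we say otherwise. The union of structures takes the union of the elements and of the facts. Two elements are *adjacent* if they occur in a common fact; connectivity refers to this relation.

Let $\mathcal Q$ be a finite set of connected structures, each with at least one fact. A structure is *$\mathcal Q$-free* if no member of $\mathcal Q$ maps homomorphically to it. We fix integers $q\ge r\ge2$ such that every member of $\mathcal Q$ has at most $q$ elements, and every symbol and cost function has arity at most $r$. We put $\ell=qr$.

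**Definition 1.** *An instance of the* resilience problem *is a structure with non-negative weights on its endogenous facts. The goal is to delete endogenous facts of minimum total weight so that the result is $\mathcal Q$-free. The problem for a union $\mu$ of Boolean conjunctive queries without constants is defined likewise, with the requirement that the result falsifies $\mu$.*

**Profiles.** A *piece* over a finite set $X$ is a pair $(P,h)$, where $P$ is a structure with elements in $\{1,\dots,q\}$ and $h$ is a partial map from $P$ to $X$. The piece *occurs* in a structure $A\supseteq X$ if $h$ extends to a homomorphism $P\to A$. The *profile* $\operatorname{prof}_A(X)$ is the set of pieces over $X$ that occur in $A$. It records, in particular, the facts of $A$ on $X$. For a profile $t$ over $X$ and $Y\subseteq X$, we write $t|_Y$ for the set of its pieces that are over $Y$.

We build a structure $N_t$ from $X$ as follows. For each $(P,h)\in t$, add a copy of $P$ in which every $i$ in the domain of $h$ is replaced by $h(i)$ and the other elements are new. Then

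$$N_t \text{ has a homomorphism to } A \text{ fixing } X \quad\Longleftrightarrow\quad t\subseteq\operatorname{prof}_A(X). \tag{1}$$

Hence, if $t=\operatorname{prof}_A(X)$, then $X$ also has profile $t$ in $N_t$. To *attach* $N_t$ to a structure containing $X$ is to take the union with a copy of $N_t$ that shares only $X$ with it.

**Lemma 2.** *Suppose that $X$ is the set of common elements of $A$ and $A'$, and that $\operatorname{prof}_{A'}(X)\subseteq\operatorname{prof}_A(X)$. If $A$ is $\mathcal Q$-free, then so is $A\cup A'$.*

*Proof.* Suppose that $g:Q\to A\cup A'$ is a homomorphism with $Q\in\mathcal Q$. Let $P$ consist of $g^{-1}(A')$ and the facts that $g$ sends to facts of $A'$. Let $h$ be the restriction of $g$ to $g^{-1}(X)$. The piece $(P,h)$ occurs in $A'$, so it occurs in $A$ through some map $g'$. Replacing $g$ by $g'$ on $P$ gives a homomorphism $Q\to A$. □

**Frames and types.** A *frame* is a structure $\mathfrak F$, on a non-empty set $V$, that contains every possible endogenous fact. A structure is *over $\mathfrak F$* if it comes with a homomorphism to $\mathfrak F$, called its *colouring*. A *copy* of $X\subseteq V$ is a set that the colouring maps bijectively onto $X$. We identify profiles over a copy with profiles over $X$.

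A *type* on a finite coloured set $X$ is an inclusion-maximal profile of $X$ among the $\mathcal Q$-free structures over $\mathfrak F$ that contain $X$. We say that $X$ *has type $t$* in $A$ if its profile in $A$ is the type $t$. By (1), $N_t$ is then $\mathcal Q$-free and can be coloured over $\mathfrak F$.

If $\tau_0=\emptyset$, then every map to a frame is a homomorphism, so types depend on neither frames nor colours. In this case $T_k$ denotes the set of types on $\{1,\dots,k\}$.

**Lemma 3.** *Let $A$ be a $\mathcal Q$-free structure over $\mathfrak F$, and let $X\subseteq A$.*

*(a) If $X$ has type $t$ in $A$, then it has type $t$ in every $\mathcal Q$-free extension of $A$ over $\mathfrak F$.*

*(b) If $X$ has type $t$ in $A$ and $Y\subseteq X$, then $t|_Y$ is a type.*

*(c) There is a $\mathcal Q$-free extension of $A$ over $\mathfrak F$ in which $X$ has a type.*

*Proof.* **(a)** This is maximality.

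**(b)** Let $A'$ be $\mathcal Q$-free over $\mathfrak F$, with $A\cap A'=Y$ and $\operatorname{prof}_{A'}(Y)\supseteq t|_Y$. By Lemma 2 with the roles exchanged, $A\cup A'$ is $\mathcal Q$-free. By (a), $X$ has type $t$ in this union. Hence $\operatorname{prof}_{A'}(Y)\subseteq t|_Y$.

**(c)** Choose a type $t\supseteq\operatorname{prof}_A(X)$, attach $N_t$, and apply Lemma 2. □

**Definition 4.** *A* language *$\Gamma$ consists of $\tau,\tau_0,\mathcal Q$ and a finite set $\Phi$ of cost functions $\varphi:T_k\to\mathbb Q_{\ge0}$. We require that $\Phi=\emptyset$ if $\tau_0\neq\emptyset$.*

*An* instance *has a finite set of variables, exogenous facts on these variables, and* terms *with non-negative rational weights. A term is either an endogenous fact, or a function in $\Phi$ applied to distinct variables. The instance is* over $\mathfrak F$ *if its variables are coloured so that its exogenous facts map to facts of $\mathfrak F$.*

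*A* solution *is a $\mathcal Q$-free structure over $\mathfrak F$ that contains the variables and the exogenous facts, and in which every set of at most $\ell$ variables has a type. A fact term costs $0$ if the fact holds and $1$ otherwise. A term $\varphi$ costs its value on the type of its variables. The problem $\mathsf{VCSP}(\Gamma)$ asks for the minimum weighted sum of these costs.*

Every instance $I$ is over its own frame $\mathfrak F_I$, whose elements are the variables of $I$ and whose exogenous facts are those of $I$.

The optimum does not depend on the choice of frame. This is clear if $\tau_0=\emptyset$. If $\Phi=\emptyset$, the optimum is that of Definition 1. Indeed, every solution determines a set of deleted facts. Conversely, what remains after a valid deletion extends to a solution by Lemma 3.

**Definition 5.** *A* gadget *is an instance over a frame with one or two distinguished* terminals*, which are distinct copies of the same set $F\subseteq V$ with $|F|\le r$. Its* function *maps types for the terminals to the least cost of a solution having these types, or to $\infty$ if there is no such solution. The function of a gadget with one terminal is called* expressible.

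Suppose that two instances share exactly the variables of a terminal. By Lemmas 2 and 3, any two of their solutions with the same type on that terminal can be combined. Thus costs add when we glue along a terminal, and we use this without further mention.

A type $t$ on $F\subseteq V$ is *admissible* if attaching $N_t$ to the exogenous part of $\mathfrak F$ gives a $\mathcal Q$-free structure. Every expressible function is finite at an admissible $t$. To see this, attach $N_t$ to the exogenous part of the gadget. The result maps to the structure just described, so it is $\mathcal Q$-free and extends to a solution.

We can regard $N_t$ itself as a gadget, with weight $1$ on each endogenous fact. Its function $u_t$ is the *pin* of $t$. By maximality,

$$u_t(t)=0,\qquad u_t(s)\ge1\quad\text{for every type } s\ne t. \tag{2}$$

We use the following theorem. A *partial automorphism* is an isomorphism between induced substructures.

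**Theorem 6** ([10, Theorem 3.2])**.** *Let $\mathcal T$ be a finite set of finite structures in a finite relational signature. Let $A$ be a finite induced substructure of a possibly infinite $\mathcal T$-free structure $M$. Suppose that certain partial automorphisms of $A$ extend to automorphisms of $M$. Then $A$ is an induced substructure of a finite $\mathcal T$-free structure $B$ in which they also extend to automorphisms.*

## 3 Our results

Let $I$ be an instance with variable set $V$, and take types with respect to $\mathfrak F_I$. Let $\mathcal P(I)$ be the polytope of all families $p=(p_X)$, indexed by the sets $X\subseteq V$ with $|X|\le\ell$, such that:

- $p_X$ is a probability distribution on those types on $X$ that record all exogenous facts of $I$ within $X$;
- for $Y\subseteq X$, restriction to $Y$ maps $p_X$ to $p_Y$.

Let $c_I(p)$ be the weighted sum of the expected costs of the terms, and put $\operatorname{LP}(I)=\min_{p\in\mathcal P(I)}c_I(p)$. Every solution gives a point of $\mathcal P(I)$ with the same cost, so $\operatorname{LP}(I)$ is at most the optimum of $I$.

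This programme can be written down in polynomial time. Each of the $O(|V|^\ell)$ sets has a bounded number of candidate profiles $t$. For each candidate we test whether $N_t$ is $\mathcal Q$-free, has profile $t$, and maps to $\mathfrak F_I$ fixing $X$. The types are the maximal candidates that pass.

**Definition 7.** *An* XOR gadget *is a gadget with two terminals, over some frame, whose function attains its minimum exactly at $(a,b)$ and $(b,a)$ for two distinct admissible types $a,b$.*

The main theorem is as follows.

**Theorem 8.** *Let $\Gamma$ be a language.*

*(a) If $\Gamma$ has an XOR gadget, then $\mathsf{VCSP}(\Gamma)$ is NP-hard, even with integer weights written in unary.*

*(b) If $\Gamma$ has no XOR gadget, then the optimum of every instance $I$ equals $\operatorname{LP}(I)$. In particular, $\mathsf{VCSP}(\Gamma)$ is solvable in polynomial time.*

**Corollary 9.** *For every union $\mu$ of conjunctive queries and every choice of exogenous relations, the decision version of resilience under bag semantics is in P or NP-complete.*

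*Proof.* Membership in NP is clear. Choose one connected component from each conjunctive query in $\mu$, and let $\mathcal K$ be the class of structures that are free of the chosen components. A structure falsifies $\mu$ if and only if it belongs to one of these finitely many classes. Keep only the inclusion-maximal classes. The resilience for $\mu$ is then the minimum of their resiliences, and Theorem 8 applies to each of them.

If all of these problems are in P, we are done. Suppose that the problem for $\mathcal K$ is NP-hard. For every other maximal class $\mathcal K'$, fix a structure in $\mathcal K\setminus\mathcal K'$. Given an instance, add disjoint copies of these structures, and give each of their endogenous facts a weight exceeding the total weight $w$ of the instance. A deletion of cost at most $w$ that falsifies $\mu$ must now leave a member of $\mathcal K$. Since $\mathcal K$ is closed under disjoint unions, this reduces the problem for $\mathcal K$ to the problem for $\mu$. □

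**Remark 1** For a finite domain $D$, take a unary symbol $U_a$ for each $a\in D$, and forbid two distinct symbols on the same element. Then $T_k$ is $D^k$, and the fact terms are the fixed-value cost functions. Theorem 8 therefore covers every finite finite-valued language containing these functions, and so the conservative languages of [15]. This special case is also contained in [19].

**Remark 2** Suppose that $\tau_0=\emptyset$. With a one-element frame, Lemma 13 below gives a countable structure whose orbits on $k$-tuples of distinct elements are the members of $T_k$. Solutions correspond to injective assignments of the variables to its elements. In this sense $\mathsf{VCSP}(\Gamma)$ is an infinite-domain VCSP.

**Remark 3** The usual covering programme, with one variable per fact, would not suffice in Theorem 8(b). For the query $R(x,y,z)\wedge R(y,z,x)$, every instance splits into independent groups of at most three facts, so the problem is in P. Yet the three rotations of one triple have resilience $2$ and fractional covering number $3/2$.

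## 4 Proof of Theorem 8

Section 4.1 proves part (a). In Section 4.2 we realise points of $\mathcal P(I)$ by finite structures. Section 4.3 uses them to prove part (b).

### 4.1 NP-hard case

Gluing gadgets along a graph with cycles could create new forbidden patterns. We prevent this by moving the terminals apart.

Consider a gadget with terminals $x,y$, and put $C=x\cap y$. Join two variables if they belong to a common term, exogenous fact or terminal. The gadget is *far* if every path from $x\setminus C$ to $y\setminus C$ that avoids $C$ has at least $q$ edges.

Gluing at least $q$ copies of any two-terminal gadget in series, each in either direction, gives a far gadget. Indeed, any two terminals of the series intersect exactly in $C$, and a path avoiding $C$ must visit each terminal.

**Lemma 10.** *Let $A=A_1\cup\dots\cup A_m$, where the $A_i$ are $\mathcal Q$-free structures over a frame that contain a set $C$ and give it the same type. Suppose that, for every connected set $Z\subseteq A\setminus C$ with $|Z|\le q$, some $A_i$ contains all facts of $A$ that meet $Z$. Then $A$ is $\mathcal Q$-free.*

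*Proof.* Take copies of $A_1,\dots,A_m$ that are disjoint outside $C$. Their union $A^*$ is $\mathcal Q$-free by Lemma 2.

Suppose that $g:Q\to A$ is a homomorphism with $Q\in\mathcal Q$. Each connected component of $Q\setminus g^{-1}(C)$ maps onto a connected set $Z$ as in the statement. Send that component to the copy of the corresponding $A_i$. Together with $g$ on $g^{-1}(C)$, this defines a homomorphism $Q\to A^*$, a contradiction. □

Let $H$ be a simple graph with positive edge weights $w_{uv}$ and no isolated vertices. For a gadget $K$ with terminals $x,y$, we define an instance $K[H]$. Take a terminal $x_v$ for every vertex $v$, so that any two of them intersect exactly in $C$. Orient the edges arbitrarily. For every edge $uv$, add a new copy of $K$ between $x_u$ and $x_v$, scaled by $w_{uv}$.

**Lemma 11.** *Let $K$ be a far gadget with function $f$.*

*(a) If $s,t$ are admissible and $s|_C=t|_C$, then $f(s,t)<\infty$.*

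*(b) If the types $t_v$ are admissible and agree on $C$, then $K[H]$ has a solution of cost $\sum_{uv}w_{uv}f(t_u,t_v)$.*

*Proof.* **(a)** Let $E$ consist of the variables and the exogenous facts of $K$. Obtain $A_1$ by attaching $N_s$ to $E$ at $x$, and $A_2$ by attaching $N_t$ to $E$ at $y$. Both are $\mathcal Q$-free by admissibility.

Since $K$ is far, a connected set of at most $q$ elements outside $C$ cannot meet both attached structures. By Lemma 10, $A_1\cup A_2$ is $\mathcal Q$-free. It extends to a solution with the required types.

**(b)** For each edge $e=uv$, choose a solution of $K$ with terminal types $t_u,t_v$ and cost $f(t_u,t_v)$. We replace it by a sparser structure $A_e$. Start from $E$. At each terminal, and at the variable set of each term, attach $N_t$, where $t$ is the type of that set in the chosen solution.

By (1), $A_e$ maps to the chosen solution, so it is $\mathcal Q$-free. It gives the same types to terms and terminals. Paths between its terminals that avoid $C$ still have at least $q$ edges.

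For each vertex $v$, the union $A_v$ of the structures $A_e$ with $v\in e$ is glued along $x_v$. It is therefore $\mathcal Q$-free by Lemma 2. A connected set of at most $q$ elements outside $C$ meets at most one terminal, so all facts meeting it lie in a single $A_v$. By Lemma 10, the union of all the $A_e$ is $\mathcal Q$-free. It extends to the required solution. □

We now prove Theorem 8(a). Let $J$ be an XOR gadget for the types $a,b$. These types occur together on its terminals, so they agree on $C$. Glue an odd number, at least $q$, of copies of $J$ in series. The result is a far XOR gadget. By Lemma 11(a), its function is finite on $\{a,b\}^2$.

Regarded as a gadget with one terminal, $J$ has minimisers $a$ and $b$. Attach a copy of $J$ of sufficiently large constant weight to each end of the series. We obtain a far gadget $K$ whose function $f$ satisfies

$$f(a,b)=f(b,a)=\kappa,\qquad f(a,a)=\kappa+\delta_a,\qquad f(b,b)=\kappa+\delta_b,$$

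with $0<\delta_a,\delta_b<\infty$, and is larger than all four values outside $\{a,b\}^2$.

Every solution of $K[H]$ costs at least $\sum w_{uv}f(t_u,t_v)$, where the $t_v$ are its terminal types. Replacing every type outside $\{a,b\}$ by $a$ does not increase this sum. By Lemma 11(b), the optimum of $K[H]$ is therefore the minimum of the sum over all labellings by $a$ and $b$.

We reduce from Max-Cut [9]. Given a graph $G$, let $H$ consist of two copies of $G$ with unit weights, together with an edge between the two copies of each vertex. Give these extra edges an integer weight exceeding $2|E(G)|\max(\delta_a,\delta_b)/\min(\delta_a,\delta_b)$.

In an optimal labelling, the two copies of each vertex have opposite labels. The cost is then a known constant plus $\delta_a+\delta_b$ times the number of uncut edges of $G$. After multiplication by a constant, all weights are polynomially bounded integers. □

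### 4.2 Realising fractional solutions

From now on we fix an instance $I$ with variable set $V$. All structures and gadgets are over $\mathfrak F=\mathfrak F_I$. We may assume that $\mathcal P=\mathcal P(I)$ is non-empty, since otherwise $I$ has no solution either.

**Lemma 12.** *Let $p\in\mathcal P$.*

*(a) If $|X|\le r$, then every type in the support of $p_X$ is admissible.*

*(b) If $p_X$ is a point mass whenever $|X|\le r$, then $I$ has a solution of cost $c_I(p)$.*

*Proof.* **(a)** Let $t$ be in the support of $p_X$. Suppose that some $Q\in\mathcal Q$ maps to the union of $N_t$ and the exogenous part of $\mathfrak F$. Let $W$ consist of $X$ and the elements of $V$ in the image. Then $|W|\le q+r\le\ell$.

Choose $s$ in the support of $p_W$ with $s|_X=t$. The structure $N_s$ contains the exogenous facts within $W$. By (1), it also receives a homomorphism from $N_t$ fixing $X$. Thus $Q$ maps to $N_s$, a contradiction.

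**(b)** Let $t_X$ be the type carrying $p_X$, and attach $N_{t_X}$ to $V$ for every $X$ with $|X|\le r$. The resulting structure contains the exogenous facts of $I$.

Suppose that some $Q\in\mathcal Q$ maps to this structure. Let $W$ consist of the elements of $V$ in the image, together with every $X$ such that the image contains a new element of $N_{t_X}$. Then $|W|\le qr=\ell$. A fact whose elements form a set $Z\subseteq V$ is recorded in $t_Z$, by consistency. Hence $Q$ maps to the union of the $N_{t_X}$ with $X\subseteq W$.

By (1), this union maps to $N_s$ for any $s$ in the support of $p_W$, again a contradiction. So the structure is $\mathcal Q$-free, and it extends to a solution with the types $t_X$. □

**Lemma 13.** *Every finite $\mathcal Q$-free structure over $\mathfrak F$ extends to a countable $\mathcal Q$-free structure $M$ over $\mathfrak F$ with two properties. Every finite subset of $M$ has a type. Every bijection between finite subsets that preserves colours and types extends to a colour-preserving automorphism.*

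*Proof.* We build an increasing chain of finite $\mathcal Q$-free structures, carrying out two kinds of tasks.

1. Give a finite set a type, using Lemma 3(c).
2. Suppose that $Y$ has type $s$, that $z$ is a new coloured element, and that $t$ is a type on $Y\cup\{z\}$ with $t|_Y=s$. Add a copy of $N_t$ that shares only $Y$ with the current structure. This preserves $\mathcal Q$-freeness by Lemma 2.

There are countably many tasks, so we can schedule all of them. Let $M$ be the union of the chain. Types never change once acquired, by Lemma 3(a).

Tasks of the second kind allow every bijection that preserves colours and types to be extended by one element, in either direction. A back-and-forth argument gives the automorphism. □

A *cover* of $V$ is a finite coloured set $U$ with a probability distribution $m_X$ on the copies of $X$ in $U$, for every $X\subseteq V$ with $|X|\le\ell$. We require that, for $Y\subseteq X$, passing to the sub-copy of $Y$ maps $m_X$ to $m_Y$. A copy is *present* if it has positive probability.

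A $\mathcal Q$-free structure $A\supseteq U$ *realises* $p$ if every present copy has a type in $A$, and the type of an $m_X$-random copy has distribution $p_X$ for every $X$.

**Lemma 14.** *Let $p\in\mathcal P$ be rational, and suppose that $p_F$ is not a point mass. There is a cover with rational probabilities and two finite structures realising $p$ on it that give different types to some present copy of $F$.*

*Proof.* We first find one realisation. Take the disjoint union of the structures $N_t$, over all $X\subseteq V$ with $|X|\le\ell$ and all types $t$ on $X$. Write $X_t$ for the distinguished copy of $X$ in $N_t$. The union is $\mathcal Q$-free because the members of $\mathcal Q$ are connected. Extend it to $M$ by Lemma 13, and let $A$ be the substructure of $M$ induced on its elements.

Express the colours by new unary symbols. Let $\mathcal T$ consist of:

- the members of $\mathcal Q$;
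- the one-element structures with two colours;
- the single coloured facts whose tuples of colours do not form a fact of $\mathfrak F$.

Then $M$ is $\mathcal T$-free. For $Y\subseteq X$, consider the colour-preserving bijection from the sub-copy of $Y$ in $X_t$ to $Y_{t|_Y}$. It preserves types, so it is a partial automorphism of $A$ that extends to $M$.

Apply Theorem 6 to all these maps, and discard any uncoloured elements of the resulting structure. We obtain a finite $\mathcal Q$-free structure $B$ over $\mathfrak F$. Each $X_t$ has type $t$ in $B$, by Lemma 3(a).

Let $\mathcal G$ be the group of colour-preserving automorphisms of $B$. To sample a copy of $X$, choose $t$ according to $p_X$, and apply a uniformly random element of $\mathcal G$ to $X_t$. The sub-copy of $Y$ in $X_t$ lies in the orbit of $Y_{t|_Y}$. Hence these distributions make $B$ a cover, and $B$ realises $p$ on it.

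Now let $U$ be the set of pairs of elements of $B$ that have the same colour. Two independent random copies of $X$ in $B$ define a copy in $U$, and this makes $U$ a cover. For $i=1,2$, let $\rho_i:U\cup B\to B$ be the $i$th projection on $U$ and the identity on $B$. Let $A_i$ be the structure on $U\cup B$ whose facts are all the preimages of facts of $B$ under $\rho_i$.

The structure $A_i$ maps to $B$, so it is $\mathcal Q$-free. Every copy in $U$ has the same profile in $A_i$ as its projection has in $B$, because an occurrence of a piece in $B$ lifts to $A_i$. Thus $A_1$ and $A_2$ both realise $p$. Two independent samples from $p_F$ differ with positive probability, which gives the last assertion. □

### 4.3 Constructing an XOR gadget

We show that if $\operatorname{LP}(I)$ is smaller than the optimum of $I$, then $\Gamma$ has an XOR gadget. First we need a way to select exactly two types.

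**Lemma 15.** *Let $S$ be a set of at least two admissible types on $F$, where $|F|\le r$. Some expressible function attains its minimum over $S$ at exactly two types.*

*Proof.* Consider the non-negative rational combinations of the pins $u_s$ with $s\in S$. Among those having at least two minimisers in $S$, which include the zero combination, choose $u$ with the fewest. Let $S'$ be its set of minimisers, and fix $a\in S'$.

Let $b\in S'\setminus\{a\}$. On $S'$, the function $(1-\lambda)u_a+\lambda u_b$ has the unique minimiser $a$ at $\lambda=0$, and the unique minimiser $b$ at $\lambda=1$. So it has at least two minimisers at some rational $\lambda\in(0,1)$.

For this $\lambda$ the function is constant on $S'$. Otherwise, adding a small multiple of it to $u$ would contradict the choice of $u$. By (2), it follows that $b$ is the unique maximiser of $u_a$ on $S'$. This can hold for only one $b$, so $|S'|=2$. □

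**Perturbing the objective.** Consider the objectives

$$o(p)=c_I(p)+\sum_j\mathbb E_{t\sim p_{X_j}}\,v_j(t),$$

where the sum is finite, $|X_j|\le r$, and each $v_j$ is an expressible function on $X_j$. By Lemma 12(a), these are finite linear functions on $\mathcal P$. Among the objectives whose minimisers all minimise $c_I$, choose one, $o$, whose face $\mathcal P^*$ of minimisers is inclusion-minimal.

Adding a small multiple of a further expressible function cannot shrink this face. Therefore

$$p\mapsto\mathbb E_{t\sim p_X}\,v(t)\ \text{ is constant on }\mathcal P^*\text{ for every expressible } v \text{ on } X,\ |X|\le r. \tag{3}$$

Let $p$ be a rational point in the relative interior of $\mathcal P^*$. Then $c_I(p)=\operatorname{LP}(I)$. By Lemma 12(b), there is a set $F$ with $|F|\le r$ such that $p_F$ is not a point mass. Choose an inclusion-minimal such $F$, and let $S$ be the support of $p_F$. Then:

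- the types in $S$ are admissible;
- they agree on every proper subset of $F$;
- $S$ contains the support of $p'_F$ for every $p'\in\mathcal P^*$.

**Lifting the instance.** Take the cover $U$ given by Lemma 14, and define an instance $\hat I$ as follows.

- Lift every term of $I$, with variable set $X$, to every present copy $x$ of $X$, multiplying its weight by $m_X(x)$.
- Lift the exogenous facts to the present copies in the same way.
- At every present copy $x$ of $X_j$, attach a new copy of the gadget for $v_j$, scaled by $m_{X_j}(x)$.

For any solution of $\hat I$, the types of random copies define a point $p'\in\mathcal P$, and the solution costs at least $o(p')$. Each of the two realisations of $p$ extends to a solution of cost $o(p)$. Hence both extensions are optimal, and every optimal solution defines a point of $\mathcal P^*$.

Let $\mathcal L$ be the set of labellings of the present copies of $F$ by types that arise from optimal solutions of $\hat I$. All labels belong to $S$, and $|\mathcal L|\ge2$. By (3), for all $\alpha,\beta\in\mathcal L$ and every expressible $v$ on $F$,

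$$\sum_y m_F(y)\,\bigl(v(\beta_y)-v(\alpha_y)\bigr)=0. \tag{4}$$

**Lemma 16.** *We can attach gadgets to $\hat I$ to obtain an instance $J$ whose optimal solutions induce exactly two labellings $\alpha,\beta$ of the present copies of $F$. Both labellings belong to $\mathcal L$.*

*Proof.* Choose two distinct members of $\mathcal L$ whose set $\Delta$ of disagreements is inclusion-minimal. At each present copy outside $\Delta$, attach the pin of their common label.

The optimal labellings are now the members of $\mathcal L$ that have these labels outside $\Delta$. There are at least two of them. By minimality, any two of them differ at every member of $\Delta$.

Fix $x\in\Delta$, and apply Lemma 15 to the set of labels that they give to $x$. Attach the resulting gadget at $x$ with a sufficiently small positive weight. Exactly two labellings remain optimal. □

**The gadget.** Let $\Delta$ be the set of copies on which $\alpha$ and $\beta$ differ. Fix $x\in\Delta$, and put $a=\alpha_x$ and $b=\beta_x$. Applying (4) to $u_a$ shows that $\Delta$ has another member $x'$.

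With terminals $x$ and $x'$, the gadget $J$ has exactly two minimisers, $(a,\alpha_{x'})$ and $(b,\beta_{x'})$. Glue an even number, at least $q$, of copies of it in series, reversing every second copy. We obtain a far gadget $K$ whose function $f$ has exactly the minimisers $(a,a)$ and $(b,b)$.

The terminals of $K$ intersect in a copy of a proper subset of $F$, on which all types in $S$ agree. By Lemma 11(a), $f$ is finite on $S\times S$.

Attaching a heavy pin to the second terminal shows that $f(\cdot,a)$ and $f(\cdot,b)$ are restrictions to $S$ of expressible functions. Hence (4) also holds for their difference

$$d(s)=f(s,a)-f(s,b).$$

The summand for $y=x$ is positive, since

$$d(b)-d(a)=f(a,b)+f(b,a)-f(a,a)-f(b,b)>0.$$

So some $y\in\Delta\setminus\{x\}$ has a negative summand. Writing $c=\alpha_y$ and $e=\beta_y$, we get

$$f(c,b)+f(e,a)<f(c,a)+f(e,b). \tag{5}$$

Now take $J$ with terminals $x,y$. Glue the first terminal of $K$ to $y$, and call its second terminal $z$. Attach another copy of $J$ at $z$, along its terminal $x$. Scale both copies of $J$ by a large number $N$. The sets $x$ and $z$ are distinct copies of $F$, and we take them as terminals.

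For large $N$, the first copy of $J$ forces the types of $(x,y)$ to be $(a,c)$ or $(b,e)$. The second forces the type of $z$ to be $a$ or $b$. After subtracting the optimal costs of these two copies, the function $h$ of the new gadget satisfies

$$h(a,t)=f(c,t),\qquad h(b,t)=f(e,t)\qquad\text{for } t\in\{a,b\}.$$

All its other values tend to infinity with $N$. By (5), we can choose a rational $\kappa$ with

$$h(a,b)+h(b,a)-h(b,b)<\kappa<h(a,a).$$

By (2), a non-negative multiple of $u_a$ or $u_b$ can produce any prescribed rational difference between the costs of $b$ and $a$. Attach such pins with difference $\kappa-h(b,a)$ at $x$, and with difference $\kappa-h(a,b)$ at $z$. Up to a common constant, the costs become

$$
\begin{aligned}
(a,b),\ (b,a)&:\quad \kappa,\\
(a,a)&:\quad h(a,a)>\kappa,\\
(b,b)&:\quad h(b,b)+2\kappa-h(a,b)-h(b,a)>\kappa .
\end{aligned}
$$

The weights of these pins do not depend on $N$. For large $N$, the minimisers are therefore exactly $(a,b)$ and $(b,a)$. This is an XOR gadget, and Theorem 8(b) follows. □

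## 5 Discussion of the general case

Corollary 9 concerns bag semantics. Our algorithm also solves instances with unit weights, but our reduction uses multiplicities. Some queries that are hard under bag semantics are tractable under set semantics [16]. The classification under set semantics remains open.

The conjecture of [4] also has an algebraic form, in which the tractable cases are described by canonical pseudo cyclic fractional polymorphisms. We have proved the complexity dichotomy that it predicts, but we have not constructed these polymorphisms. We also do not know whether the existence of an XOR gadget is decidable, since the proof gives no bound on the size of the smallest one.

Finally, one would like to classify all finite-valued languages over reducts of finitely bounded homogeneous structures. The counting argument of Section 4.3 needs only pins, gluing and the covers of Lemma 14. Our construction of covers relies on extending partial automorphisms, which is impossible for linear orders. We conjecture that the dichotomy holds in this generality as well. Temporal languages have been classified by other methods [1].
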